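# Resonance Channels, Pockets and the Selftrapping Line of the Quantum Nonlinear Dimer

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the long-time averaged probability $\langle P\rangle_\infty$ that the electron of the two-site Holstein model occupies its initial site. Bustamante and Molina mapped this quantity numerically and found narrow "channels" and low-probability "pockets". We prove an asymptotic formula for the whole landscape in the adiabatic limit. It holds for any initial displacement of the oscillator, and for all asymmetries and nonlinearities off the critical curves. The channels are centered at integer multiples of the phonon frequency, to within their exponentially small width, although the wells are anharmonic and inequivalent. We obtain their depth, width and profile. For relaxed phonons the selftrapping line is found in closed form. It crosses zero asymmetry at $\chi=8V/3$, whereas the line of the Discrete Nonlinear Schrödinger (DNLS) equation crosses at $\chi=4V$. The pockets can be arbitrarily deep, and undisplaced phonons can also give $\langle P\rangle_\infty<1/2$. At fixed frequency and strong coupling, the channels are shown to be unshifted Lorentzians for every value of the hopping.

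PACS: 71.38.+i, 63.20.kr, 03.65.Sq

## 1 Introduction

An electron that deforms its surroundings can be trapped by the deformation. The simplest description of this effect is the DNLS equation, which on two sites reads

$$
i\dot C_1=\Delta C_1+VC_2-\chi|C_1|^2C_1,\qquad i\dot C_2=VC_1-\chi|C_2|^2C_2 . \tag{1}
$$

Here $V$ is the hopping, $\Delta$ the asymmetry and $\chi$ the nonlinearity. For $\Delta=0$, an electron placed on one site selftraps when $\chi>4V$ [2]. This threshold lies on a transition line in the $(\Delta,\chi)$ plane [3].

Equation (1) treats the vibrations classically. Bustamante and Molina [1] quantized them, with frequency $\omega$, and computed $\langle P\rangle_\infty$ for the resulting Holstein dimer [4]. They saw channels near $\Delta=n\omega$ on which $\langle P\rangle_\infty$ is close to $1/2$. For slow relaxed phonons they saw pockets well below $1/2$, and for undisplaced phonons they saw none. They suggested that at large coupling $\langle P\rangle_\infty$ becomes a smooth periodic function of $\Delta/\omega$. They left open the explanation of the channels, and asked whether the line where the channels begin approaches the DNLS line.

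The same Hamiltonian has since been studied as the asymmetric quantum Rabi model [5]. Resonant tunneling at $\Delta=n\omega$ has been described by perturbation theory in $V/\omega$ [6], and it shows up in eigenstate averages [7] and in the time-averaged entangling power [8]. Exactly at $\Delta=n\omega$ there is a hidden symmetry [9], whose generator has recently been constructed for all $n$ [10]. For slow phonons, tunneling and level counts have been analyzed at $\Delta=0$ [11], and level crossings have been attributed to the matching of levels in a double well [12]. To our knowledge, these works give neither $\langle P\rangle_\infty$ nor the shape of a channel beyond a truncation to a few levels.

Two difficulties stand in the way. The hopping shifts each level by far more than the width of a channel, so no finite order of perturbation theory can locate the channel. Also, an infinite-time average is sensitive to arbitrarily weak resonances, which the Born–Oppenheimer approximation ignores. We overcome the first with an exact spectral condition, and the second by counting the resonances.

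Section 2 defines the model, and section 3 treats its classical orbits. Section 4 states the two main results, which are proved in sections 4.1–4.4. We apply them to the symmetric dimer in section 4.5 and to the general dimer in section 4.6.

## 2 Holstein dimer

Once a decoupled phonon mode is removed, the Hamiltonian is [1]

$$
H=\Big(\Delta+\frac{G^2}{\omega}\Big)C_1^\dagger C_1+V(C_1^\dagger C_2+C_2^\dagger C_1)+\omega a^\dagger a+G\,C_1^\dagger C_1(a+a^\dagger). \tag{2}
$$

Here $G^2=g_1^2+g_2^2$ combines the couplings on the two sites, and $V,G,\omega>0$. Replacing $a$ by its equilibrium value $-G|C_1|^2/\omega$ gives (1), up to a common phase, with $\chi=G^2/\omega$. We use this definition of $\chi$, which is twice the mean nonlinearity assigned to the quantum model in [1]. Put

$$
h=\frac{2\omega}{\chi},\qquad d=\frac{\Delta}{\chi},\qquad v=\frac{2V}{\chi},\qquad \delta=\frac{\Delta}{\omega}=\frac{2d}{h}, \tag{3}
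$$

and $a=-(G/2\omega)(1+x+ip)$ with $p=-ih\,\partial_x$. Then $H=\frac\chi2K+\frac\chi4+\frac\Delta2$, where

$$
K=\tfrac12(p^2+x^2-h)+(d-x)\sigma_z+v\sigma_x \tag{4}
$$

and $\sigma_z=+1$ on site 1.

The initial state $\Psi$ has the electron on site 1 and the oscillator in the coherent state $\Gamma=(\pi h)^{-1/4}e^{-(x-x_0)^2/2h}$. Relaxed phonons correspond to $x_0=1$, and undisplaced phonons to $x_0=(g_2^2-g_1^2)/G^2$. If $\Pi_E$ are the eigenprojections of $K$, then

$$
\langle P\rangle_\infty=\tfrac12+\tfrac12\sum_E\langle\Pi_E\Psi,\sigma_z\Pi_E\Psi\rangle . \tag{5}
$$

The sum is a quadratic form of norm at most one, so errors in $\Psi$ of small norm are harmless.

## 3 Semiclassical dimer: the two wells

Freezing $x$ in (4) gives two potential surfaces,

$$
W_\pm(x)=\tfrac12x^2\pm B(x),\qquad B(x)=\sqrt{(x-d)^2+v^2}. \tag{6}
$$

On them the electronic polarization is $\langle\sigma_z\rangle=\pm(d-x)/B=x-W_\pm'=\partial_dW_\pm$.

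For a closed orbit of $\frac12p^2+W_\pm$ at energy $E$, let $A$ be the enclosed area, $\tau$ the period and $\bar x$ the time average of $x$. The mean force vanishes, so $\bar x$ is also the mean polarization, and

$$
\partial_EA=\tau,\qquad \partial_dA=-\tau\bar x . \tag{7}
$$

Since $W_\pm''=1\pm v^2/B^3$, the upper surface is convex and the lower one has at most three critical points. These are the points $s\in(-1,1)$ with

$$
s-d=sB(s),\qquad v=B(s)\sqrt{1-s^2}. \tag{8}
$$

They are also the critical points of $Y_-$, where $Y_\pm(z)=-\frac12z^2+dz\pm v\sqrt{1-z^2}$ on $[-1,1]$.

The Cauchy–Schwarz inequality gives $W_-(z)\le Y_-(z)$, with equality exactly at these points. It also gives $W_+(x)\ge Y_+(z)$ for all $x$ and $z$. Hence every critical value of $W_-$ lies below $\min W_+$. A noncritical energy shell therefore consists of one lower orbit, or one lower and one upper orbit, or two lower orbits. We call the last case the *double-well range*, and label its left and right orbits $L$ and $R$.

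In this range $Y_-$ has the same two minima and the same barrier as $W_-$. So $Y_-=E$ has simple roots $z_2<z_3$ on the two sides of the barrier. They are simple zeros of the quartic

$$
q(z)=(Y_--E)(Y_+-E)=(E+\tfrac12z^2-dz)^2-v^2(1-z^2), \tag{9}
$$

which is positive between them. Since $q(\pm1)\ge0$, its four zeros satisfy $-1\le z_1<z_2<z_3<z_4\le1$. Where $q\le0$ we have $Y_-\le E$, and hence $W_-<E$. Thus $[z_1,z_2]$ lies inside the left orbit and $[z_3,z_4]$ inside the right one.

Put $\alpha_R=2E+1-2d$ and $\alpha_L=2E+1+2d$, and define

$$
\rho=\frac{\alpha_R}{2(z-1)}+\frac{\alpha_L}{2(z+1)},\qquad b=1+\frac{\alpha_R}{2(z-1)}-\frac{\alpha_L}{2(z+1)},\qquad k^2=b^2-\frac{4v^2}{1-z^2}=\frac{4q}{(1-z^2)^2}. \tag{10}
$$

We cut the plane along $[z_1,z_2]$ and $[z_3,z_4]$, and choose the branch $k=1-2d/z+O(z^{-2})$ at infinity. Then $k>0$ on $(z_2,z_3)$. On the upper side of the left cut $k=i|k|$, and on that of the right cut $k=-i|k|$. The residues of $k$ at $1$ and $-1$ are $|\alpha_R|/2$ and $-|\alpha_L|/2$.

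The tunneling action will be

$$
S(E)=\frac12\int_{z_2}^{z_3}k\,dz=\int_{z_2}^{z_3}\frac{\sqrt{q(z)}}{1-z^2}\,dz . \tag{11}
$$

Both factors in (9) are positive on this interval and decrease with $E$, so $S'=\partial_ES<0$.

**Lemma 1.** *In the double-well range the two orbits have the same period $\tau$, and*

$$
A_L-A_R=4\pi d,\qquad \bar x_R-\bar x_L=4\pi/\tau . \tag{12}
$$

A similar identity is known for the driven Kerr oscillator [13].

*Proof.* With $z=x-ip$ and $\zeta=x+ip$,

$$
4\big(\tfrac12p^2+W_--E\big)\big(\tfrac12p^2+W_+-E\big)=(z^2-1)\big[(\zeta-\rho)^2-k^2\big]. \tag{13}
$$

On each orbit, therefore, $\bar z=\rho\pm k$. The sign is constant because the orbit avoids the cuts. Differentiating (13) with respect to $\zeta$ at the inner turning point gives $(x^2-1)(\zeta-\rho)=W_-'(W_+-E)$. So $\bar z=\rho-k$ on the left orbit and $\bar z=\rho+k$ on the right one.

The function $\rho-k$ has a pole at $-1$ only when $\alpha_L>0$. In that case $W_-(-1)\le Y_-(-1)<E$, so the left orbit encloses the pole. The same holds for $\rho+k$ at $+1$. Contracting the contour in $\oint\bar z\,dz=2iA$ gives

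$$
A_{L,R}=J_{L,R}+\frac\pi2\alpha_{L,R},\qquad J_L=\int_{z_1}^{z_2}|k|\,dz+\frac\pi2|\alpha_L|,\qquad J_R=\int_{z_3}^{z_4}|k|\,dz+\frac\pi2|\alpha_R| . \tag{14}
$$

The cases $\alpha_{L,R}=0$ follow by continuity. Integrating $k$ around a large circle gives $J_L-J_R=2\pi d$, and hence $A_L-A_R=4\pi d$. The other two statements follow from (7). ∎

## 4 Quantum dimer

The initial state has weights

$$
w_\pm=\frac12\Big(1\pm\frac{d-x_0}{B(x_0)}\Big)
$$

on the two surfaces, with energies $E_\pm=W_\pm(x_0)$. Let $\bar x_\pm$ be the averages over the two orbits through $(x_0,0)$.

Call $(d,v,x_0)$ *regular* if $v>0$ and neither $E_+$ nor $E_-$ is a critical value of $W_+$ or $W_-$. Set $\eta=0$ if $E_-$ is outside the double-well range. Otherwise set $\eta=+1$ or $-1$ according as $x_0$ lies on the right or the left orbit.

**Theorem 1 (adiabatic limit).** *As $h\to0$, uniformly on compact sets of regular points,*

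$$
\langle P\rangle_\infty=\frac12+\frac{w_+\bar x_++w_-\bar x_-}{2}-\eta\,\frac{\pi w_-}{\tau}\,\Lambda+o(1), \tag{15}
$$

*where the last term is absent for $\eta=0$, and otherwise*

$$
\Lambda=\frac12\operatorname{erfc}\left(\frac{S+h\ln|\sin(\pi\Delta/\omega)|}{|S'\,W_-'(x_0)|\sqrt h}\right). \tag{16}
$$

*The quantities $\tau$, $S$ and $S'$ are taken at the energy $E_-$, and $\Lambda=1$ when $\Delta/\omega$ is an integer.*

The last term of (15) describes the channels. They are centered at $\Delta=n\omega$, even for $n$ of order $1/h$. Their depth is $\pi w_-/\tau$, and their width is $\omega e^{-S/h}$ to exponential accuracy. Their profile is an error function of the logarithm of the detuning.

**Theorem 2 (strong coupling).** *Fix $V/\omega>0$, take relaxed phonons, and let $\lambda=(G/\omega)^2\to\infty$. Let $n$ be the integer nearest to $\Delta/\omega$. Uniformly for bounded $\Delta/\omega$, we have $\langle P\rangle_\infty\to1$ if $n<0$, while for $n\ge0$*

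$$
\langle P\rangle_\infty=1-\frac{2t_n^2}{(\Delta-n\omega)^2+4t_n^2}+o(1),\qquad t_n=V e^{-\lambda/2}\frac{\lambda^{n/2}}{\sqrt{n!}} . \tag{17}
$$

The Lorentzian is the form suggested by the two-level truncation of [6]. The theorem shows that, for every $V/\omega$, the remaining levels change neither its center nor its width at leading order.

It suffices to prove both theorems along sequences on which the parameters converge.

### 4.1 Exact spectral condition

This section holds for all parameters. We use the Bargmann representation [5], in which $x-ip\to z$ and $x+ip\to2h\,d/dz$. For an earlier treatment of the Rabi model through its monodromy, see [14].

An eigenfunction $\psi$ is entire and can be chosen real on the real axis. By (4), the vector $y=(1-z)^{-\alpha_R/4h}(1+z)^{-\alpha_L/4h}\psi$ solves

$$
2h\,y'=\mathsf N y,\qquad \mathsf N=\begin{pmatrix}b&\dfrac{2v}{1-z}\\[2mm]-\dfrac{2v}{1+z}&-b\end{pmatrix}. \tag{18}
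$$

We consider solutions in the upper half-plane, continued to the real axis away from $\pm1$. Since $\mathsf N$ is traceless, the Wronskian $y\wedge\tilde y=y_1\tilde y_2-y_2\tilde y_1$ of two solutions is constant.

By the theory of irregular singular points [15], there are unique solutions with

$$
f_R\sim e^{-i\pi\alpha_R/4h}e^{-z/2h}z^{d/h}\binom01,\qquad f_L\sim e^{i\pi\alpha_L/4h}e^{z/2h}(-z)^{-d/h}\binom10 \tag{19}
$$

as $z\to+\infty$ and $z\to-\infty$, respectively. They depend analytically on $E$ and $d$, and both forms remain valid throughout the upper half-plane. Letting $z\to i\infty$ gives the exact relation $f_L\wedge f_R=e^{i\pi\delta}$.

On $(-1,1)$ the system is real. There we define the constants

$$
\mathcal T=\bar f_L\wedge f_R,\qquad \Phi_{L,R}=\operatorname{Re}f_{L,R}\wedge\operatorname{Im}f_{L,R},\qquad \beta^2=4\Phi_L\Phi_R . \tag{20}
$$

They extend analytically to complex $E$ and $d$ if conjugates are read as continuations through the lower half-plane.

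**Lemma 2.** *For real parameters, $|\mathcal T|^2=1+\beta^2$. Every eigenvalue satisfies*

$$
\operatorname{Re}\mathcal T=\cos\pi\delta, \tag{21}
$$

*and it is simple if $\beta^2\ne0$. If $\beta^2>0$ and $\Theta=\arg\mathcal T$, then along the eigenvalue, as $\delta$ varies at fixed $h$ and $v$,*

$$
\frac{d\Theta}{d\delta}=\pm\pi\kappa+O\Big(\frac1\beta\Big|\frac{d\beta^2}{d\delta}\Big|\Big),\qquad \kappa=\frac{\sin\pi\delta}{\sqrt{\sin^2\pi\delta+\beta^2}} . \tag{22}
$$

*Proof.* Expanding in real and imaginary parts gives $|\bar f_L\wedge f_R|^2-|f_L\wedge f_R|^2=4\Phi_L\Phi_R$. This is the first claim.

For $z>1$, an eigenfunction $y$ is $e^{i\pi\alpha_R/4h}$ times a real vector, and $f_R$ is $e^{-i\pi\alpha_R/4h}$ times a real vector. So $y\wedge f_R$ is real. The same argument for $z<-1$ shows that $y\wedge f_L$ is real.

On $(-1,1)$ the vector $y$ is real, so $\operatorname{Im}f_L$ and $\operatorname{Im}f_R$ are both parallel to it. Therefore

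$$
0=2\operatorname{Im}f_L\wedge\operatorname{Im}f_R=\operatorname{Re}(\bar f_L\wedge f_R-f_L\wedge f_R),
$$

which is (21). Two independent eigenfunctions would force $\operatorname{Im}f_R=0$, and hence $\beta^2=0$.

Finally, (21) gives $|\mathcal T|\sin\Theta=\pm(\sin^2\pi\delta+\beta^2)^{1/2}$. Differentiating $|\mathcal T|\cos\Theta=\cos\pi\delta$ and dividing by this quantity gives (22). ∎

### 4.2 Adiabatic limit: tunneling

Let $(E,d,v)$ lie in a compact part of the double-well range. Let $\xi$ be the primitive of $k$ in the upper half-plane that is real on $[z_2,z_3]$ and satisfies $\operatorname{Re}(\xi-z+2d\ln z)\to0$ at infinity.

Move along the real axis away from $[z_2,z_3]$, passing above the poles. By the boundary values of $k$, the function $\operatorname{Im}\xi$ does not increase. It ends at $-J_R$ on the right and at $-J_L$ on the left. In particular, $\operatorname{Im}\xi\le0$ on the boundary of the half-plane.

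From any point of $(z_2,z_3)$, follow the curve on which $\xi$ advances in the direction $e^{i\pi/4}$. On it $\operatorname{Im}\xi$ is positive and increasing. The curve therefore cannot return to the boundary, and it tends to infinity with $\arg z\to\pi/4$.

We may also start from a point of $(z_3,z_4)$ close to $z_3$. Near $z_3$ the map $\xi-\xi(z_3)$ sends the upper half-plane onto the sector $-\pi/2<\arg<\pi$. So the curve reaches $\operatorname{Im}\xi>0$ inside this neighborhood, and then continues as before. For $f_L$ we use the mirror construction, with direction $e^{3i\pi/4}$ and starting points in $(z_2,z_3)$ or just to the left of $z_2$.

On these curves,

$$
f_R=e^{-(\xi+iA_R)/2h}\big(e_-+O(h)\big),\qquad f_L=e^{(\xi+iA_L)/2h}\big(e_++O(h)\big), \tag{23}
$$

where $e_\pm(z)$ are nonzero eigenvectors of $\mathsf N$ with eigenvalues $\pm k$, independent of $h$.

This is the usual WKB estimate [16], and we recall its proof for $f_R$. Diagonalize $\mathsf N$ along the curve by a matrix that is $I+O(1/z)$ at infinity. The system becomes

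$$
\tilde y'=\Big[\tfrac1{2h}\operatorname{diag}(k,-k)+O(\epsilon_z)\Big]\tilde y,\qquad \epsilon_z=(1+|z|)^{-2}.
$$

The ratio $u=\tilde y_1/\tilde y_2$ obeys the Riccati equation $u'=ku/h+O(\epsilon_z)(1+|u|)^2$. Since $\operatorname{Re}(k\,dz)\ge c|dz|$, integration from infinity is a contraction and gives $u=O(h\epsilon_z)$. Integrating the equation for $\tilde y_2$ yields (23), and the constant in the exponent is fixed by (14) and (19).

The inequality $\operatorname{Re}(k\,dz)\ge c|dz|$ survives small complex changes of $E$ and $d$. Thus (23) holds uniformly in a fixed complex neighborhood of the parameters.

We evaluate $\mathcal T$ at a point of $(z_2,z_3)$. There $\xi$ is real and $\bar e_+$ is parallel to $e_+$, so $\bar e_+\wedge e_-\ne0$.

We evaluate $\Phi_R$ just to the right of $z_3$, and $\Phi_L$ just to the left of $z_2$. At those points $\operatorname{Re}\xi$ equals $\xi(z_3)$ and $\xi(z_2)$, respectively. For any vector $f$, the quantity $\operatorname{Re}f\wedge\operatorname{Im}f$ equals $|f_1|^2\operatorname{Im}(f_2/f_1)$. For $e_\pm$ the ratio of components is $(1-z)(\pm k-b)/2v$, and its imaginary part is positive at the chosen points. We conclude that

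$$
\mathcal T=a_1\,e^{-i(A_L+A_R)/2h},\qquad \beta^2=a_2\,e^{-2S/h}. \tag{24}
$$

The factors $a_1,a_2$ are analytic, and they are bounded above and away from zero in the complex neighborhood. For real parameters $a_2>0$. By Cauchy's estimate, their logarithmic derivatives are bounded.

All eigenvalues in this range are therefore simple for small $h$. Let $\mu=\langle\sigma_z\rangle$ be the polarization of an eigenstate. The Hellmann–Feynman theorem gives $dE/d\delta=h\mu/2$. With $\bar x_c=(\bar x_L+\bar x_R)/2$, equations (7) and (24) give

$$
\frac{d\Theta}{d\delta}=-\frac\tau2(\mu-\bar x_c)+O(h),\qquad \frac{d\beta^2}{d\delta}=O(\beta^2).
$$

Comparing with (22), we find that every eigenstate has

$$
\mu=\bar x_c\pm\frac{2\pi}{\tau}\,\kappa+O(h). \tag{25}
$$

The detuning enters $\kappa$ through $\sin\pi\delta$ with no correction. Thus all the doublets resonate at the same values of $\Delta$.

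### 4.3 Adiabatic limit: the long-time average

We quote three standard semiclassical results. They hold for any fixed $N$, locally uniformly in the parameters, and for energies below a fixed bound. The symbol of $K$ may therefore be modified far out in phase space.

**(A) Decoupling [17].** There is a unitary $U=U_0(x)+O(h)$, where $U_0$ diagonalizes $(d-x)\sigma_z+v\sigma_x$, such that $U^\dagger KU=K_+\oplus K_-+O(h^N)$. The $K_\pm$ are self-adjoint semiclassical operators with principal symbols $\frac12p^2+W_\pm$.

**(B) Bohr–Sommerfeld rule [18].** On a compact interval of noncritical energies, each family of closed orbits carries levels $e_j$ determined by $A(e_j;h)=2\pi hj$. Here $A(\cdot\,;h)=A+O(h)$, together with all derivatives. Each level has a normalized quasimode $\varphi_j$, with error $O(h^N)$, concentrated on its orbit. Up to $O(h^N)$, the quasimodes are orthonormal, and the levels of all families are the eigenvalues, counted with multiplicity.

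**(C) Coherent states [19].** For $|t|\le1$, the state $e^{-itK_\pm/h}\Gamma$ agrees up to $O(\sqrt h)$ with the Gaussian packet transported by the classical motion and its linearization.

We regard the quasimodes as states of $K$ by means of $U$. By (A) and (B), a group of one or two levels separated from the rest by $h^M$ has quasimodes that span its spectral subspace up to $O(h^{N-M})$. We always take $N$ much larger than $M$.

Every limit of the phase-space distributions of the $\varphi_j$ is an invariant probability measure on the orbit. Hence $\langle\varphi_j,\sigma_z\varphi_j\rangle=\bar x+o(1)$. Different orbits of one shell are disjoint, so the matrix elements of $\sigma_z$ between them are $o(1)$.

**The weights.** By (A), and with a suitable choice of signs, $\Psi=\sqrt{w_+}\Psi_++\sqrt{w_-}\Psi_-+O(\sqrt h)$. Here $\Psi_\pm$ is the image under $U$ of $\Gamma$ placed on the surface $\pm$. Let $c_j$ be the coefficients of $\Psi_\pm$ on the quasimodes of the family through $(x_0,0)$. Its overlaps with the other family are negligible.

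At a regular point $W_\pm'(x_0)\neq0$, so the packet leaves $(x_0,0)$ at nonzero speed in phase space. By (C), the function $\mathcal C(t)=\langle\Psi_\pm,e^{-it(K-E_\pm)/h}\Psi_\pm\rangle$ satisfies

$$
\mathcal C(s\sqrt h)\to e^{-s^2W_\pm'(x_0)^2/4},\qquad |\mathcal C(t)|\le C\big(e^{-ct^2/h}+\sqrt h\big)\quad(|t|\le t_0)
$$

for some small fixed $t_0>0$. This has two consequences.

1. With weights $|c_j|^2$, the variable $s_j=(e_j-E_\pm)/\sqrt h$ converges in law to a centered Gaussian of variance $W_\pm'(x_0)^2/2$.
2. We have $|c_j|^2=O(\sqrt h)$. Indeed, integrate $\mathcal C(t)$ against $(1-|t|/t_0)_+e^{it(e_j-E_\pm)/h}$. Since the Fejér kernel is nonnegative, the spectral weight within $h$ of $e_j$ is $O(\sqrt h)$.

By the first fact we may keep only $|s_j|\le Q$, and let $Q\to\infty$ at the end. Since $E_+\ne E_-$, the two surfaces contribute separately to (5).

Call $e_j$ *paired* if a level of the other family lies within $h^M$ of it. An unpaired quasimode is close to an eigenvector, and it contributes $|c_j|^2(\bar x_\pm+o(1))$ to the sum in (5). This settles the case of a shell with one orbit.

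**One upper and one lower orbit.** We show that the paired levels have vanishing weight.

The velocity $\dot x$ solves $\ddot y+W_\pm''y=0$, and its zeros are half a period apart. Since $W_-''<1<W_+''$, Sturm comparison gives $\tau_+<2\pi<\tau_-$. Both periods are analytic for $E>\min W_+$, and both tend to $2\pi$ as $E\to\infty$. Their ratio is therefore not constant.

So the area of the other orbit is an analytic, nonaffine function $F$ of the area of the given one. At the limiting parameters and energy, $F^{(m)}\ne0$ for some $m\ge2$. Choose $M=m+1$.

We now use a classical device for counting lattice points near a curve [20]. Suppose that $j_0<\dots<j_m$ are paired with the indices $l_0,\dots,l_m$. By (B), the $m$th divided difference of $l$ with respect to $j$ equals

$$
\frac{(2\pi h)^{m-1}}{m!}\big(F^{(m)}+o(1)\big)+O(h^m).
$$

It is therefore nonzero and $O(h^{m-1})$. It is also rational, with denominator at most $(j_m-j_0)^{m(m+1)/2}$. Hence $j_m-j_0\ge h^{-c}$ for some $c>0$.

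Only $o(h^{-1/2})$ of the $O(h^{-1/2})$ relevant levels can thus be paired. By the second fact above, their total weight is $o(1)$.

**Two lower orbits.** Take $M=2$. A pair of levels corresponds to two simple eigenvalues, whose eigenvectors are asymptotically orthogonal combinations of the two quasimodes. Let $\cos^2\theta$ and $\sin^2\theta$ be the weights of $\varphi_j$ in them.

By Lemma 1, their polarizations are $\bar x_c\pm\eta(2\pi/\tau)\cos2\theta+o(1)$. Comparison with (25) shows that $\cos^22\theta=\kappa^2+o(1)$. The contribution of $\varphi_j$ to the sum in (5), divided by $|c_j|^2$, is therefore

$$
\bar x_c+\eta\frac{2\pi}{\tau}\cos^22\theta+o(1)=\bar x_--\eta\,\frac{2\pi}{\tau}\,\frac{\beta^2}{\sin^2\pi\delta+\beta^2}+o(1). \tag{26}
$$

An unpaired level is the case $\theta=0$ of the same argument, so (26) holds for every $j$.

By (24), at the eigenvalue in question,

$$
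\ln\frac{|\sin\pi\delta|}{\beta}=\frac{|S'|}{\sqrt h}(s_*-s_j)+O(1),\qquad s_*=\frac{S+h\ln|\sin\pi\delta|}{|S'|\sqrt h}.
$$

The last fraction in (26) thus tends to $1$ for $s_j>s_*$ and to $0$ for $s_j<s_*$, uniformly outside any fixed neighborhood of $s_*$. The limiting Gaussian law is continuous, so the average of this fraction is $\frac12\operatorname{erfc}(s_*/|W_-'(x_0)|)+o(1)$. Inserting these contributions in (5) proves Theorem 1. ∎

### 4.4 Strong coupling at fixed frequency

Put $\nu=V/\omega$. In the displaced number bases, $H/\omega$ has diagonal blocks $\hat n+\delta$ and $\hat n$. Its off-diagonal blocks are $\nu$ times displacement operators, and these tend weakly to zero as $\lambda\to\infty$.

The resolvent of $\hat n$ is compact. The second-order resolvent identity then shows that the resolvent of $H/\omega$ approaches that of its diagonal part in norm. The relaxed state is the lowest state of the first block.

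If the limit of $\delta$ is not one of $0,1,2,\dots$, the relaxed state approaches an eigenvector, and $\langle P\rangle_\infty\to1$. If $\delta\to n\ge0$, it lies asymptotically in a doublet with level $n$ of site 2. Provided the two eigenvalues are distinct, the calculation leading to (26) gives $\langle P\rangle_\infty=\frac12(1+\mu^2)+o(1)$, where $\mu$ is the polarization of either eigenstate.

It remains to evaluate (20). Put $\varepsilon_{L,R}=\alpha_{L,R}/2h$. Then $\varepsilon_L$ is the energy of $H/\omega$, and $\varepsilon_R=\varepsilon_L-\delta$. Let these range over bounded complex sets, and define

$$
\phi=e^{\lambda z/4}(1-z)^{\varepsilon_R/2}(1+z)^{-\varepsilon_L/2}.
$$

Write $f_R=e^{-i\pi\varepsilon_R}\phi^{-1}Z\,(u,1)^T$. Equations (18) and (19) become

$$
u(z)=-\nu\int_z^\infty\frac{\phi(z)^2}{\phi(t)^2}\Big[\frac1{1-t}+\frac{u(t)^2}{1+t}\Big]dt,\qquad \ln Z(z)=\nu\int_z^\infty\frac{u(t)}{1+t}\,dt . \tag{27}
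$$

We integrate along $[0,\infty)$, passing above $1$ on a semicircle of radius $2/\lambda$. On this path the kernel is bounded by $Ce^{-\lambda|t-z|/4}$. The first equation is thus a contraction with constant $O(1/\lambda)$. It gives $u=O(1/(\lambda|1-z|))$, and then $Z=1+O(\lambda^{-1}\ln\lambda)$.

At $z=1-2/\lambda$, substitute $1-t=2y/\lambda$ to get

$$
u=-\frac\nu e\int_{-\infty}^1e^yy^{-\varepsilon_R-1}dy+o(1),
$$

with the path passing below $y=0$. Hankel's formula for the reciprocal gamma function then gives

$$
\Phi_R=\pi\nu e^{-\lambda/2}\lambda^{\varepsilon_R}2^{\delta}\Big[\frac1{\Gamma(1+\varepsilon_R)}+o(1)\Big].
$$

The reflection $z\to-z$, with the two components and the labels $L,R$ exchanged, turns $f_R$ into $\bar f_L$. This yields $\Phi_L$. Evaluating $\mathcal T$ at $z=0$, we obtain

$$
\mathcal T=e^{-i\pi(\varepsilon_L+\varepsilon_R)}\Big[1+O\Big(\frac{\ln\lambda}{\lambda}\Big)\Big],\qquad \beta^2=4\pi^2\nu^2e^{-\lambda}\lambda^{\varepsilon_L+\varepsilon_R}\Big[\frac1{\Gamma(1+\varepsilon_L)\Gamma(1+\varepsilon_R)}+o(1)\Big]. \tag{28}
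$$

By Cauchy's estimate, these formulas may be differentiated.

In the doublet, $\varepsilon_R\to0$ and $\varepsilon_L\to n$. So $\beta^2>0$, and the eigenvalues are distinct. Since $d(\varepsilon_L+\varepsilon_R)/d\delta=\mu$, equation (22) gives $\mu^2=\kappa^2+o(1)$.

If $|\delta-n|\ge1/\lambda$, both sides of (17) tend to $1$. Otherwise (21) and (28) give $\varepsilon_L+\varepsilon_R=n+O(\lambda^{-1}\ln\lambda)$, and hence $\beta=(2\pi t_n/\omega)(1+o(1))$. Substituting in $\kappa$ proves Theorem 2. ∎

### 4.5 Symmetric quantum dimer

Take relaxed phonons and let $\omega\to0$ with $\Delta/\omega$ fixed, so that the asymmetry vanishes on the scale of $V$. Put $B_0=\sqrt{1+v^2}$.

At $d=0$ the lower orbit stays in one well exactly when $\frac12-B_0<-v$, that is, when $v<3/4$. Orbits symmetric about $x=0$ have $\bar x=0$, while Lemma 1 gives $\bar x_R=2\pi/\tau$. For $\chi\neq8V/3$, Theorem 1 yields

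$$
\langle P\rangle_\infty\to\begin{cases}\dfrac12&\chi<8V/3\ \text{ or }\ \Delta/\omega\in\mathbb Z,\\[2mm]\dfrac12+\dfrac{\pi}{2\tau}\Big(1+\dfrac1{B_0}\Big)&\chi>8V/3\ \text{ and }\ \Delta/\omega\notin\mathbb Z.\end{cases} \tag{29}
$$

On the trapped orbit $p^2=(B_0-1)^2-(B-1)^2$, so the period is

$$
\tau=\int_0^{2\pi}\frac{B\,d\vartheta}{\sqrt{B^2-v^2}},\qquad B=1+(B_0-1)\cos\vartheta . \tag{30}
$$

The period diverges at threshold, and the transition is continuous, as it is for DNLS. However, every channel of fixed order $n$ begins at $G^2/\omega=8V/3$. The quantum line therefore does not approach the DNLS line, which answers the question raised in [1]. With the normalization of $\chi$ used there, the threshold would read $4V/3$, again different from $4V$.

Equations (17) and (29) also settle the proposed scaling with $\Delta/\omega$ for relaxed phonons. In both limits the scaling function is a flat plateau that drops to $1/2$ at the resonances, so it is not smooth.

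For undisplaced phonons with $g_2=0$ we have $x_0=-1$. When $\chi>8V/3$ and $\Delta/\omega\notin\mathbb Z$, the lower orbit is trapped in the left well, and

$$
\langle P\rangle_\infty\to\frac12-\frac{\pi}{2\tau}\Big(1-\frac1{B_0}\Big)<\frac12 .
$$

The bound $\langle P\rangle_\infty\ge1/2$, observed in [1] at $\omega=V/2$, thus fails for slower phonons.

### 4.6 General quantum dimer

We return to relaxed phonons and allow any $d$. We have $W_+'(1)>0$, so $E_+$ is never critical. We also have $E_-<Y_+(1)\le\min W_+$. Regularity therefore fails only when $W_-(1)=W_-(s)$ at a critical point $s$ of $W_-$.

This condition reads $B(1)=B(s)+\frac12(1-s^2)$. Squaring and using (8) gives $B(s)=1-\frac14(1+s)^2$. The exceptional set is the arc

$$
\frac{\Delta}{\chi}=\frac{s(1+s)^2}{4},\qquad \frac{\chi}{V}=\frac{8}{(1-s)(3+s)\sqrt{1-s^2}},\qquad -1<s<1 . \tag{31}
$$

On it $W_-''(s)=-(1+3s)/(3+s)$. For $s>-1/3$ the point $s$ is the top of the barrier, and (31) is the *selftrapping line*. It begins at

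$$
\chi=\frac{27V}{8\sqrt2}\approx2.39\,V,\qquad \Delta=-\frac{V}{8\sqrt2}\approx-0.088\,V.
$$

The DNLS line begins at $\chi=3.09\,V$, $\Delta=-0.383\,V$ [1]. For $s<-1/3$ the point $s$ is the bottom of the left well, and the arc marks where that well becomes accessible.

The arc does not cross itself, because the barrier and the left minimum have different heights. In the $(d,v)$ half-plane it joins $(0,0)$ to $(1,0)$. The number of lower orbits can change only on this arc. That number is two for $d=0$, $v<3/4$, and one for $v>1$. The channel term of (15) is therefore present exactly in the region enclosed by (31). This region includes a thin strip with $\Delta<0$, so channels of negative order appear when $\omega$ is small enough.

Pockets occur outside this region, where the lattice carries the electron into the other well. To see how deep they can be, take $d=1-\epsilon$ and $v=\epsilon^{4/3}$ with $\epsilon$ small. Then $w_-\to1$ as $\epsilon\to0$. For $|x-d|\le\epsilon$,

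$$
W_-'\ge1-2\epsilon-(1+\epsilon^{2/3})^{-1/2}\ge\tfrac14\epsilon^{2/3}.
$$

The lower orbit thus leaves this interval after a time $O(\epsilon^{1/6})$, with speed $O(\epsilon^{1/2})$. For $x<d-\epsilon$ we have $W_-'=x+1+O(\epsilon^{2/3})$. So the orbit tends to the harmonic oscillation between $1$ and $-3$, and $\bar x_-\to-1$.

This orbit passes over every critical point, so the parameters are regular and $\eta=0$. Since $|\bar x_+|\le1$, Theorem 1 gives

$$
\lim_{\epsilon\to0}\ \lim_{\omega\to0}\ \langle P\rangle_\infty=0 .
$$

An electron that starts on site 1, with the lattice fully relaxed around it, can therefore spend almost all of its time on site 2.

These results are asymptotic, and we have not estimated how fast the limits are reached. They do not cover the critical curves themselves, the crossover between the two limits, or undisplaced phonons at fixed $V/\omega$. The exact condition (21) holds in all of those regimes.
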